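\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\osc{\operatornamewithlimits{osc}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Harnack's inequality with drift in $L_{d+1}$]
{A short proof of Harnack's inequality for diffusion processes with drift in $L_{d+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krylov's Harnack inequality and H\"older estimate for caloric functions of diffusion processes with measurable diffusion matrix and drift in a Morrey class over $L_{p,q}$, $d/p+1/q=1$. The proof uses no barrier, no covering lemma, and no smallness of the drift. It rests on one observation: for a suitable opening of the paraboloids, the map from contact points to vertices is close to the identity and almost does not increase volume.
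\end{abstract}

\maketitle

\section{Introduction}

We write $z=(t,x)$ for points of $\bR^{d+1}$ and fix $p,q\in(1,\infty)$ with
\begin{equation}\label{pq}
\frac dp+\frac1q=1 .
\end{equation}
The model case is $p=q=d+1$. In \cite{K} Krylov studies Markov processes whose trajectories solve
\begin{equation}\label{sde}
x_s=x+\int_0^s\sigma(t+r,x_r)\,dw_r+\int_0^s b(t+r,x_r)\,dr .
\end{equation}
Here $\sigma$ is Borel, bounded, and uniformly nondegenerate, and $|b|\le h$, where on parabolic cylinders of radius $r$
\begin{equation}\label{morrey}
\|h\|^q_{L_{p,q}(C_r(z))}\le Kr .
\end{equation}
Assuming that $K$ can be taken small for small $r$, he proves Harnack's inequality and H\"older continuity for the caloric functions of such a process (\cite[Theorem 4.4 and Lemma 4.3]{K}). His proof builds on the Green's function and tube estimates of \cite{Kpot} and on the covering lemma of Krylov and Safonov \cite{KS}.

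Our purpose is to prove both results directly, for all $p,q$ in \eqref{pq} and any finite $K$. Apart from measure theory, we need only It\^o's formula, the area formula, and the solvability of linear parabolic equations with smooth coefficients.

Section \ref{smooth} contains the main idea. Touch a smooth nonnegative supersolution from below by paraboloids of opening $\lambda$. The usual argument bounds the Jacobian of the map from contact points to vertices by a constant, so the contact points fill \emph{some} fraction of a cylinder. Barriers and coverings are then used to increase this fraction. However, at a point that is already a contact point for the opening $\lambda/n$, the Jacobian is at most $1+O(1/n)$ if the drift is not large there. By the pigeonhole principle, for one of $\lambda=n,n^2,\dots,n^n$ the remaining contact points contribute almost nothing. For this $\lambda$ the contact points fill \emph{almost all} of the cylinder.

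In Section \ref{time} we convert this into a lower bound for the time an It\^o process spends in a set of positive measure. In Section \ref{caloric} we deduce the two theorems. Section \ref{extra} is not needed for them. It shows that for $p\le q$, and in particular for $b\in L_{d+1}$, Harnack's inequality holds without \eqref{morrey}, as was predicted in \cite[Remark 4.1]{K}. We do not reprove the power-type bound \cite[Theorem 3.5]{K} or its applications. Our bound for occupation times is weaker, but it suffices for the two theorems.

Sliding paraboloids and the Jacobian computation come from \cite{Tso}, \cite{Cabre}, \cite{Savin}, \cite{Wang}. Closest to Section \ref{smooth} are the proofs of the weak Harnack inequality by Mooney \cite{Mooney} and, for parabolic equations with bounded drift, by Sen \cite{Sen}. We owe to them the idea of comparing contact sets of different openings instead of covering. They gain a fixed fraction of measure at each step of an induction by means of envelopes, and \cite{Sen} uses a barrier to keep the contact points inside the domain. Our use of a Jacobian bound close to one replaces all of this, and it is also what allows a large singular drift. For $p=q=d+1$ and Sobolev solutions, Harnack's inequality under \eqref{morrey} with arbitrary $K$ is given by Chen \cite{Chen}, through an improved Aleksandrov estimate and three growth theorems. For large drift in elliptic equations see \cite{Safonov}, and for Krylov's later account of the theory see \cite{Kbook}.

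The other tools are known. Lemma \ref{mixed} is in the spirit of the mixed-norm Aleksandrov estimates of \cite{Nazarov} and \cite{Kito}. The duality between Green's functions and estimates in measure is familiar from \cite{Lin}. The smoothing of coefficients in Section \ref{time} is standard for Fokker--Planck equations (see \cite{Trevisan}; in \cite{LMM} it is traced to a 1979 paper of Krylov). Section \ref{caloric} is a version of the classical passage from a growth lemma to Harnack's inequality, as in \cite{KS}.

We end with notation. Let $B_r(x)$ be the open ball, $B_r=B_r(0)$, and
$$
C_{T,r}(t,x)=[t,t+T)\times B_r(x),\qquad C_r(z)=C_{r^2,r}(z),
$$
with $z$ omitted when $z=0$. The parabolic length of $z=(t,x)$ is $\langle z\rangle=\max(|x|,|t|^{1/2})$. The symbols $D$, $D^2$ refer to derivatives in $x$, and $|\Gamma|$ is Lebesgue measure. For a fixed $\delta\in(0,1)$, let $\bS_\delta$ be the set of symmetric matrices with spectrum in $[\delta,\delta^{-1}]$. As in \cite{K},
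$$
\|f\|_{L_{p,q}(C)}=
\begin{cases}
\big\|\,\|fI_C\|_{L_p(dx)}\big\|_{L_q(dt)}& \text{if } p\ge q,\\[2pt]
\big\|\,\|fI_C\|_{L_q(dt)}\big\|_{L_p(dx)}& \text{if } p\le q .
\end{cases}
$$
Minkowski's inequality is reversed for the exponent $(p\wedge q)/(p\vee q)\le1$. Hence, for disjoint sets $E_k\subset C$,
\begin{equation}\label{super}
\sum_k\|f\|_{L_{p,q}(E_k)}^{p\vee q}\le\|f\|_{L_{p,q}(C)}^{p\vee q}.
\end{equation}
Unless stated otherwise, $N$ denotes constants depending only on $d,\delta,p,K$.

\section{The case of smooth supersolutions}\label{smooth}

In this section and the next one $Q=[6,7)\times B_1$, and $\|\cdot\|$ is the norm in $L_{p,q}(C_4)$.

\begin{theorem}\label{key}
For $K,\eta>0$ there is $M=M(d,\delta,p,K,\eta)>0$ with the following property. Let $v\in C^\infty(\bar C_4)$ be nonnegative, with $\inf_{C_1}v<1$. Let $a$ be $\bS_{\delta^2}$-valued, let $f,h\ge0$ be Borel with $\|h\|\le K$, and suppose that
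\begin{equation}\label{ineq}
\partial_tv+\tfrac12a^{ij}D_{ij}v+f\le h|Dv|
\end{equation}
at all points of $C_4$ where $|Dv|\le M$. Then $|Q\cap\{f>M\}|<\eta$.
\end{theorem}

We first introduce the contact sets. For $\lambda\geq1$, let $A_\lambda$ be the set of $z=(t,x)\in C_4$ such that $v(z)+|Dv(z)|\le13\lambda$ and
\begin{equation}\label{touch}
v(t',x')\ge v(z)+Dv(z)\cdot(x'-x)-\lambda|x'-x|^2-\lambda(t'-t)
\end{equation}
for all $(t',x')\in\bar C_4$ with $t'\ge t$. These Borel sets increase with $\lambda$, and
\begin{equation}\label{lower}
\partial_tv\ge-\lambda,\qquad D^2v\ge-2\lambda I\qquad\text{on }A_\lambda .
\end{equation}
Put
$$
T(t,x)=\Big(t+\frac v\lambda+\frac{|Dv|^2}{4\lambda^2},\ x+\frac{Dv}{2\lambda}\Big),\qquad
\beta=1+\frac{\partial_tv}\lambda,\qquad H=I+\frac{D^2v}{2\lambda}.
$$
By \eqref{lower}, $\beta\ge0$ and $H\ge0$ on $A_\lambda$.

\begin{lemma}\label{onto}
We have $Q\subset T(A_\lambda)$, and the Jacobian of $T$ is $J=\beta\det H$.
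\end{lemma}

\begin{proof}
Take $(s,y)\in Q$ and let $\phi(t,x)=\lambda(s-t-|x-y|^2)$. On $C_1$ we have $\phi\ge\lambda\geq1$, so the compact set $\bar C_4\cap\{\phi\ge v\}$ is not empty. Let $z=(t,x)$ be a point of it with the largest $t$. Since $v\ge0$, we have $|x-y|^2\le s-t\le7$, and so $z\in C_4$. By the choice of $z$ and continuity, $v\ge\phi$ at all times $t'\ge t$. Thus
$$
v(z)=\phi(z)\le7\lambda,\qquad Dv(z)=2\lambda(y-x),\qquad |Dv(z)|\le6\lambda .
$$
The right side of \eqref{touch} equals $\phi(t',x')$. Hence $z\in A_\lambda$ and $T(z)=(s,y)$.

Now regard $(s,y)=T(t,x)$ as a function of $(t,x)$. From $s=t+v/\lambda+|y-x|^2$ and $Dv/\lambda=2(y-x)$ we get $ds=\beta\,dt+2(y-x)\cdot dy$. Since $\partial y/\partial x=H$, the formula for $J$ follows.
\end{proof}

\begin{lemma}\label{mixed}
Let $A\subset A_\lambda$ and $w$ be Borel, with $\beta\le w$ and $H\le wI$ on $A$. Then $\int_AJ\,dz\le N\|wI_A\|^{p\wedge q}$.
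\end{lemma}

\begin{proof}
If $(t,x),(t,x')\in A_\lambda$, then adding the two instances of \eqref{touch} gives
$$
(Dv(t,x')-Dv(t,x))\cdot(x'-x)\ge-2\lambda|x'-x|^2 .
$$
So $x\mapsto2x+Dv/(2\lambda)$ maps each $t$-section of $A_\lambda$ injectively into $B_{15}$. Its Jacobian is $\det(I+H)\ge\det H$. Likewise, by \eqref{touch} with $x'=x$, the function $t\mapsto2t+v/\lambda$ maps each $x$-section injectively into $[0,45]$, with derivative $1+\beta$. Therefore
\begin{equation}\label{sections}
\int I_A\det H\,dx\le N\quad\text{for all }t,\qquad
\int I_A\,\beta\,dt\le N\quad\text{for all }x .
\end{equation}
By \eqref{pq}, $1+dq/p=q$ and $d+p/q=p$. Hence on $A$
$$
J\le w^q(\det H)^{1-q/p}\quad\text{if }p\ge q,\qquad
J\le w^p\beta^{1-p/q}\quad\text{if }p\le q .
$$
Apply H\"older's inequality in $x$ in the first case and in $t$ in the second, use \eqref{sections}, and integrate in the remaining variable.
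\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Take an integer $n\ge2$ and define $\eps\in(0,1)$ by $\eps^2=n^{-1/(p\vee q)}$. The constants $N$ below do not depend on $n$ or $M$.

The $n$ sets $A_{n^k}\setminus A_{n^{k-1}}$, $k=1,\dots,n$, are disjoint. By \eqref{super}, the norm of $1+h$ over one of them is at most $N\eps^2$. Fix the corresponding $\lambda=n^k$ and set
$$
\theta=1/n\ \text{ on }A_{\lambda/n},\qquad
\theta=1\ \text{ on }A_\lambda\setminus A_{\lambda/n},\qquad
g=\theta(1+h)I_{A_\lambda}.
$$
Since $1/n\le\eps^2$, we have $\|g\|\le N\eps^2$.

We will take $M\ge13n^n$, so that \eqref{ineq} holds on $A_\lambda$. Each $z\in A_\lambda$ lies in $A_{\theta(z)\lambda}$. In particular $v+|Dv|\le13\theta\lambda$ at $z$, and \eqref{ineq} yields
$$
(\partial_tv+\theta\lambda)+\tfrac12\operatorname{tr}\big(a(D^2v+2\theta\lambda I)\big)+f
\le\theta\lambda(1+\operatorname{tr}a+13h)\le N\lambda g .
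$$
By \eqref{lower} for $\theta\lambda$, the first term and the matrix $D^2v+2\theta\lambda I$ are nonnegative. Consequently, on $A_\lambda$,
\begin{equation}\label{near}
\beta\le1+Ng,\qquad H\le(1+Ng)I,\qquad f\le N_1\lambda g,\qquad |T(z)-z|\le Ng,
\end{equation}
where $N_1=N_1(d,\delta)$. We now fix $M=(13+N_1)n^n$ and put $\Gamma=Q\cap\{f>M\}$.

Split $A_\lambda\cap T^{-1}(Q)$ into the part $A'$ where $g\le\eps$ and the part $A''$ where $g>\eps$. On $A''$, Lemma \ref{mixed} applies with $w=Ng/\eps$ and gives
$$
\int_{A''}J\,dz\le N\|g/\eps\|^{p\wedge q}\le N\eps .
$$
On $A'$, \eqref{near} shows that $J\le1+N\eps$ and $f\le M$. It also shows that $A'$ lies in the $N\eps$-neighborhood of $Q$. As $A'$ misses $\Gamma$, we get $|A'|\le|Q|+N\eps-|\Gamma|$. By Lemma \ref{onto} and the area formula,
$$
|Q|\le\int_{A'}J\,dz+\int_{A''}J\,dz\le(1+N\eps)\big(|Q|+N\eps-|\Gamma|\big)+N\eps .
$$
Thus $|\Gamma|\le N\eps$, which is less than $\eta$ if $n=n(d,\delta,p,K,\eta)$ is large.
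\end{proof}

\section{Time spent by It\^o processes in sets of positive measure}\label{time}

Let $w_s$ be a Wiener process on a filtered probability space. Let $\sigma_s\in\bS_\delta$ and $b_s\in\bR^d$ be progressively measurable, with $b_s$ locally integrable in $s$ (a.s.). For $z_0=(t_0,x_0)\in C_1$ set
$$
x_s=x_0+\int_0^s\sigma_r\,dw_r+\int_0^sb_r\,dr,\qquad z_s=(t_0+s,x_s),\qquad a_s=\sigma_s^2,
$$
and let $\tau$ be the first exit time of $z_s$ from $C_6$.

\begin{theorem}\label{occupation}
Suppose that $|b_s|\le h(z_s)$ for a Borel $h\geq0$ with $\|h\|_{L_{p,q}(C_6)}\le K$. For any $\eta>0$ there is $\mu=\mu(d,\delta,p,K,\eta)\in(0,1)$ such that every Borel $\Gamma\subset Q$ with $|\Gamma|\ge\eta$ satisfies
$$
G(\Gamma):=E\int_0^\tau I_\Gamma(z_s)\,ds\ge\mu .
$$
\end{theorem}

\begin{proof}
We may assume that $\Gamma$ is compact and $|\Gamma|\ge\eta/2$. We may also assume that $\int_0^\tau|b_s|\,ds$ is bounded. Indeed, switch off the drift when $\int_0^s|b_r|\,dr$ reaches $j$. The new process satisfies the same hypotheses, and it coincides with the old one on $[0,36]$ with probability tending to one as $j\to\infty$.

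Let $M\geq1$ be given by Theorem \ref{key} for $K+1$ and $\eta/2$. Fix $m,\kappa>0$.

\emph{Step 1: smoothing.} Take a smooth probability density $\zeta_1$ supported in $(0,1)\times B_1$. Let $\zeta(z)=\eps^{-d-1}\zeta_1(z/\eps)$, with $\eps<1$ so small that $\zeta(\cdot-z_0)$ is supported in $C_1$. For a process $\xi_s$ write
$$
[\xi](z)=E\int_0^\tau\xi_s\,\zeta(z-z_s)\,ds ,
$$
and define the smooth functions
$$
g=[1]+\kappa,\qquad \hat a=([a]+\kappa I)/g\in\bS_{\delta^2},\qquad \hat b=[b]/g .
$$
For $z\in\bar C_5$ we have $\zeta(z-z_\tau)=0$. So It\^o's formula for $\zeta(z-z_s)$ gives
\begin{equation}\label{FP}
\partial_tg-\tfrac12D_{ij}(g\hat a^{ij})+D_i(g\hat b^i)=\zeta(\cdot-z_0)\quad\text{in }\bar C_5 .
\end{equation}

The functions $[1]$ and $[\,|b|\,]$ are mollifications of the finite measures $G$ and $G_b(\cdot)=E\int_0^\tau|b_s|I_{\cdot}(z_s)\,ds$, and $G_b(dz)\le h(z)G(dz)$. By Lebesgue's differentiation theorem, as $\eps\to0$ they converge a.e.\ to the densities $G'$ and $G_b'\le hG'$ of the absolutely continuous parts. Hence $\limsup_{\eps\to0}|\hat b|\le G_b'/(G'+\kappa)\le h$ a.e. By bounded convergence, for all small $\eps$,
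\begin{equation}\label{norm}
\big\|\,|\hat b|\wedge m\big\|\le K+1 .
\end{equation}

\emph{Step 2: duality.} The function
$$
F_0=2MI_\Gamma+M(|\hat b|-m)_+I_{\bar C_4}
$$
is bounded and upper semicontinuous. Choose a smooth $F\ge F_0$ that vanishes near the top and the lateral boundary of $C_5$ and satisfies $\int_{C_5}gF\le\int_{C_5}gF_0+\kappa$. The coefficients $\hat a,\hat b$ are smooth, and $\hat a$ is uniformly nondegenerate. So by the classical theory (\cite[Chapter IV, \S5]{LSU}) there is $v\in C^\infty(\bar C_5)$, equal to zero on the top and the lateral boundary, with
$$
\partial_tv+\tfrac12\hat a^{ij}D_{ij}v+\hat b^iD_iv=-F .
$$
By the maximum principle $v\ge0$. At the points of $C_4$ where $|Dv|\le M$,
$$
\partial_tv+\tfrac12\hat a^{ij}D_{ij}v+2MI_\Gamma
\le|\hat b||Dv|-M(|\hat b|-m)_+\le(|\hat b|\wedge m)|Dv| .
$$
Since \eqref{norm} holds and $|\Gamma|\ge\eta/2$, Theorem \ref{key} with $f=2MI_\Gamma$ forces $v\ge1$ on $C_1$.

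Multiply the equation for $v$ by $g$, integrate by parts over $C_5$, and use \eqref{FP}. The boundary terms are the integral of $gv$ over the base and the integral of $-\frac12g\hat a^{ij}\mathsf n^iD_jv$ over the lateral boundary, where $\mathsf n$ is the outer normal. Both are nonnegative, because $Dv=-|Dv|\mathsf n$ on the lateral boundary. Therefore
$$
1\le\int_{C_5}v\,\zeta(\cdot-z_0)\le\int_{C_5}gF
\le2M\int_\Gamma g+M\int_{C_5}(|[b]|-mg)_++\kappa .
$$
Here $(|[b]|-mg)_+\le[(|b|-m)_+]$. Also $\limsup_{\eps\to0}\int_\Gamma[1]\le G(\Gamma)$, since $\Gamma$ is compact. Letting $\eps\to0$ and then $\kappa\to0$, we obtain
$$
1\le2MG(\Gamma)+ME\int_0^\tau(|b_s|-m)_+\,ds .
$$
The last term tends to zero as $m\to\infty$, so $\mu=1/(2M)$ works.
\end{proof}

\section{Caloric functions of diffusion processes}\label{caloric}

Fix $R,K\in(0,\infty)$.

\begin{assumption}\label{ass}
(i) The functions $\sigma:\bR^{d+1}\to\bS_\delta$, $b:\bR^{d+1}\to\bR^d$, and $h\geq|b|$ are Borel. We are given a Markov process $(z_s,P_z)$ in $\bR^{d+1}$ such that, under each $P_{t,x}$, we have $z_s=(t+s,x_s)$ and $x_s$ solves \eqref{sde} for some Wiener process.

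(ii) Inequality \eqref{morrey} holds for all $z$ and all $r\le R$.
\end{assumption}

\begin{definition}
A bounded Borel function $u$ on a set $S\subset\bR^{d+1}$ is \emph{caloric} in $S$ if $u(z)=E_zu(z_{\tau_C})$ for every cylinder $C=C_{T,r}(z')$ with $\bar C\subset S$ and every $z\in C$. Here $\tau_C$ is the first exit time of $z_s$ from $C$.
\end{definition}

\begin{theorem}[Harnack's inequality]\label{harnack}
There is $N=N(d,\delta,p,K)$ such that every nonnegative function $u$ caloric in $\bar C_{2R^2,R}$ satisfies
$$
u(R^2,0)\le Nu(0,x)\qquad\text{for }|x|\le R/2 .
$$
\end{theorem}

\begin{theorem}[H\"older continuity]\label{holder}
There is $\alpha=\alpha(d,\delta,p,K)\in(0,1)$ such that every function $u$ caloric in $\bar C_{2R}$ satisfies
$$
|u(z_1)-u(z_2)|\le4R^{-\alpha}\langle z_1-z_2\rangle^\alpha\osc_{\bar C_{2R}}u
\qquad\text{for }z_1,z_2\in C_R .
$$
\end{theorem}

\begin{remark}
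In the setting of \cite{K}, where $p,q$ are called $p_0,q_0$, Assumption \ref{ass} holds for every $R\le\bar R$ with $K=\bar b_{\bar R}$. So these theorems contain \cite[Theorem 4.4 and Lemma 4.3]{K}. The smallness condition \cite[Assumption 2.2]{K} is not used, and the constants do not depend on the radius $\underline R$ appearing in it.
\end{remark}

Both theorems follow from the next lemma, which uses only part (i) of Assumption \ref{ass}.

\begin{lemma}\label{growth}
There is $\pi_0=\pi_0(d,\delta,p,K)\in(0,1)$ with the following property. Let $z=(t,x)$, let $\|h\|^q_{L_{p,q}(C_{6r}(z))}\le6Kr$, and let $u\ge0$ be caloric in $\bar C_{6r}(z)$. Then for every Borel $\Gamma\subset C_r(t+6r^2,x)$ with $|\Gamma|\ge|C_{r/2}|$,
$$
\inf_{C_r(z)}u\ge\pi_0\inf_\Gamma u .
$$
\end{lemma}

\begin{proof}
The parabolic dilation taking $C_{6r}(z)$ to $C_6$ preserves $\delta$ and replaces $h$ with $rh(t+r^2\cdot,x+r\,\cdot)$. By \eqref{pq}, this divides the $q$th power of the norm by $r$. So we may assume that $r=1$ and $z=0$. Let $\tau=\tau_{C_6}$ and $z_0\in C_1$. By the Markov property, for each $s\geq0$,
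$$
u(z_0)\ge E_{z_0}I_{s<\tau}u(z_\tau)=E_{z_0}I_{s<\tau}u(z_s)\ge P_{z_0}(s<\tau,\ z_s\in\Gamma)\inf_\Gamma u .
$$
The process cannot be in $\Gamma$ for $s\ge7$. Integrating over $s\in(0,7)$ and using Theorem \ref{occupation}, we get the claim with $\pi_0=\mu/7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Let $u$ be caloric in $\bar C_{7r}(z)$, where $7r\le R$. Let $u_-,u_+$ be its infimum and supremum over $C_{7r}(z)$. One of the functions $u-u_-$, $u_+-u$ is at least $(u_+-u_-)/2$ on at least half of $C_r(t+6r^2,x)$. Applying Lemma \ref{growth} to this function gives
$$
\osc_{C_r(z)}u\le(1-\pi_0/2)\osc_{C_{7r}(z)}u .
$$
Define $\alpha$ by $7^{-\alpha}=1-\pi_0/2$ and iterate over the radii $\rho,7\rho,49\rho,\dots$. For $u$ caloric in $\bar C_r(z)$ and $\rho\le r\le R$ we get
\begin{equation}\label{osc}
\osc_{C_\rho(z)}u\le2(\rho/r)^\alpha\osc_{C_r(z)}u .
\end{equation}
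If $t_1\le t_2$, take $z=z_1$, $r=R$, and $\rho=2\langle z_1-z_2\rangle$. This proves the theorem when $\rho\le R$, and for $\rho>R$ it is obvious.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack}]
Let $r=R/17$ and divide the segment from $(0,x)$ to $(R^2,0)$ into $34$ equal parts. Each part has the form $[z,z+(17r^2/2,ry)]$ with $|y|\le1/4$ and $\bar C_{6r}(z)\subset\bar C_{2R^2,R}$. After a shift and a dilation, it therefore suffices to prove that, for $u\ge0$ caloric in $\bar C_6$,
\begin{equation}\label{local}
u(z_*)\le Nu(0),\qquad\text{where }z_*=(17/2,y),\quad|y|\le1/4 .
\end{equation}

Let $U=\{z:\langle z-z_*\rangle<1/4\}$ and take $z=(t,x)\in U$. For $\rho=2^{-k}$, $k\ge1$, put $z^\rho=(t-8\rho^2,x)$ and $V_\rho=C_\rho(z^\rho)$. Then
$$
V_{1/2}\subset C_1(6,0),\qquad V_{\rho/2}\subset V_\rho+(6\rho^2,0),\qquad \bar C_{6\rho}(z^\rho)\subset C_6 .
$$
Apply Lemma \ref{growth} to $C_1,V_{1/2},V_{1/4},\dots$, each time with the next cylinder as $\Gamma$. With $\nu=-\log_2\pi_0$, this gives
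\begin{equation}\label{inf}
\inf_{V_\rho}u\le\rho^{-\nu}u(0).
\end{equation}

Now let $0<\ell\le1/4-\langle z-z_*\rangle$ and $0<\eps\le1/12$, and choose $\rho=2^{-k}$ in $(\eps\ell/2,\eps\ell]$. Both $z$ and $V_\rho$ lie in $C_{3\rho}(z^\rho)$, and $\bar C_{\ell/4}(z^\rho)$ lies within parabolic distance $\ell/2$ of $z$. So \eqref{inf} and \eqref{osc}, with the radii $3\rho$ and $\ell/4$, yield
\begin{equation}\label{point}
u(z)\le N(\eps\ell)^{-\nu}u(0)+N\eps^\alpha\sup_{\langle z'-z\rangle\le\ell/2}u(z').
\end{equation}

Take $\ell=\ell(z)=1/4-\langle z-z_*\rangle$ and set $W=\sup_U\ell^\nu u$, which is finite. Since $\ell(z')\ge\ell(z)/2$ in \eqref{point}, we obtain
$$
W\le N\eps^{-\nu}u(0)+N2^\nu\eps^\alpha W .
$$
For small $\eps=\eps(d,\delta,p,K)$ this gives $W\le Nu(0)$, and \eqref{local} follows.
\end{proof}

\section{An application to drift outside the Morrey class}\label{extra}

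Because Lemma \ref{growth} allows any $K$, the last proof needs \eqref{morrey} only on sufficiently many concentric shells. For $p\le q$ such shells always exist.

\begin{theorem}
Let $p\le q$, for instance $p=q=d+1$. Then Theorem \ref{harnack} remains true if Assumption \ref{ass}\,(ii) is replaced with the single condition $\|h\|^q_{L_{p,q}(C_{2R^2,R})}\le KR$.
\end{theorem}

\begin{proof}
As before it suffices to prove \eqref{local}, now knowing only that $\|h\|^q_{L_{p,q}(C_6)}\le K_1:=17K$. Let $\psi(z)=\langle z-z_*\rangle$. Call $c\in(0,1/4)$ \emph{good} if
$$
\|hI_{|\psi-c|<r}\|^q_{L_{p,q}(C_6)}\le80K_1r\qquad\text{for all }r>0 .
$$
By Fatou's lemma the good numbers form a relatively closed set. The other numbers are centers of intervals $(c-r,c+r)$ for which the inequality fails. By Vitali's lemma, they are covered by the five-fold enlargements of a disjoint family of such intervals. Since $p\vee q=q$, \eqref{super} shows that the radii in this family add up to at most $1/80$. So the good numbers have measure at least $1/8$.

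The derivation of \eqref{point} applied Lemma \ref{growth} only to $C_1$ and to cylinders $C_r(z')$ with $\langle z'-z\rangle\le3r$ and $C_{6r}(z')\subset C_6$. For these, $C_{6r}(z')\subset\{|\psi-\psi(z)|<9r\}$. Hence \eqref{point} holds whenever $\psi(z)$ is good, with $N,\nu,\alpha$ depending only on $d,\delta,p,K$.

Let $S(c)=\sup_{\psi\le c}u$. Since $u$ is caloric and $\{\psi\le c\}$ is a closed cylinder, $S(c)=\sup_{\psi=c}u$. Let $\ell(c)$ be the measure of the set of good numbers in $(c,1/4)$, and let $W$ be the supremum of $\ell^\nu(c)S(c)$ over good $c$. If $c$ is good and $\ell=\ell(c)>0$, there is a good $c'$ with $\ell/4\le\ell(c')\le\ell/2$, and then $c'\ge c+\ell/2$. By \eqref{point},
$$
S(c)\le N(\eps\ell)^{-\nu}u(0)+N\eps^\alpha S(c'),\qquad\text{so}\qquad
W\le N\eps^{-\nu}u(0)+N4^\nu\eps^\alpha W .
$$
Thus $W\le Nu(0)$. Finally, some good $c$ has $\ell(c)\ge1/16$, and so $u(z_*)\le S(c)\le16^\nu W$.
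\end{proof}

For $p>q$ the $q$th power of the norm is not superadditive, and this argument does not apply.

\begin{thebibliography}{99}

\bibitem{Cabre} X. Cabr\'e, \emph{Nondivergent elliptic equations on manifolds with nonnegative curvature}, Comm. Pure Appl. Math. 50 (1997), 623--665.

\bibitem{Chen} G. Chen, \emph{Non-divergence parabolic equations of second order with critical drift in Morrey spaces}, arXiv:1602.00819.

\bibitem{Kito} N.V. Krylov, \emph{On time inhomogeneous stochastic It\^o equations with drift in $L_{d+1}$}, arXiv:2005.08831.

\bibitem{Kpot} N.V. Krylov, \emph{On potentials of It\^o's processes with drift in $L_{d+1}$}, arXiv:2102.10694.

\bibitem{K} N.V. Krylov, \emph{On diffusion processes with drift in $L_{d+1}$}, arXiv:2102.11465.

\bibitem{Kbook} N.V. Krylov, \emph{Stochastic It\^o equations and parabolic second-order equations with singular drift}, arXiv:2605.03236.

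\bibitem{KS} N.V. Krylov and M.V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov, and N.N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., Providence, RI, 1968.

\bibitem{Lin} F.-H. Lin, \emph{Second derivative $L^p$-estimates for elliptic equations of nondivergent type}, Proc. Amer. Math. Soc. 96 (1986), 447--451.

\bibitem{LMM} A. Loher, C. Mooney, C. Mouhot, L. Niebel, L. Silvestre, and Y. Zhu, \emph{An Aleksandrov estimate for kinetic equations with rough coefficients}, arXiv:2610.13921.

\bibitem{Mooney} C. Mooney, \emph{A proof of the Krylov--Safonov theorem without localization}, arXiv:1811.04914.

\bibitem{Nazarov} A.I. Nazarov, \emph{Interpolation of linear spaces and estimates for the maximum of a solution for parabolic equations}, in: Partial differential equations, Novosibirsk, 1987.

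\bibitem{Safonov} M.V. Safonov, \emph{Non-divergence elliptic equations of second order with unbounded drift}, Amer. Math. Soc. Transl. Ser. 2, 229 (2010), 211--232.

\bibitem{Savin} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{Sen} A. Sen, \emph{A global proof of the weak Harnack inequality for parabolic equations in non-divergence form}, arXiv:2606.05063.

\bibitem{Trevisan} D. Trevisan, \emph{Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients}, Electron. J. Probab. 21 (2016), no. 22.

\bibitem{Tso} K. Tso, \emph{On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations}, Comm. Partial Differential Equations 10 (1985), 543--553.

\bibitem{Wang} Y. Wang, \emph{Small perturbation solutions for parabolic equations}, Indiana Univ. Math. J. 62 (2013), 671--697.

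\end{thebibliography}

\end{document}
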